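\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\RR{\mathbb{R}}
\newcommand\NN{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\Zz{\mathbf{Z}}
\newcommand\Ee{\mathcal{E}}
\newcommand\Ss{\mathcal{S}}
\newcommand\Dd{\mathcal{D}}
\newcommand\Ff{\mathcal{F}}
\newcommand\Gg{\mathcal{G}}
\newcommand\Cc{\mathcal{C}_c}
\newcommand\e{\mathrm{e}}
\newcommand\dd{\mathrm{d}}
\newcommand\Ind[1]{\mathbf{1}_{\{#1\}}}
\newcommand\br[1]{\langle #1\rangle}

\title{Almost sure profiles of growth-fragmentation processes,\\ with and without Malthusian behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
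\maketitle

\begin{abstract}
In a growth-fragmentation process, cells gain mass deterministically and split at random times. Bertoin and Watson proved that, when very small and very large cells both grow slowly enough, the exponentially rescaled population converges in $L^1$ to a random multiple of a deterministic profile. We first find the exact range of this statement: it holds, also almost surely, if and only if it holds on average with a positive exponent. We then go past this range, to regimes where no exponential rescaling has a non-zero limit. In the whole supercritical recurrent regime, without any further assumption, the cell masses settle almost surely on a deterministic profile outside a set of times of density zero. For fissions with boundedly many daughters and uniformly absolutely continuous ratios, there are no exceptional times, and recurrence may be replaced by a condition on large cells only. Two counterexamples show that the exceptional times are needed in general, and that supercriticality alone is not enough.
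\end{abstract}

\section{Introduction}

We study the long-time behavior of a population of cells, each described by its mass. A cell of mass $x$ grows at speed $c(x)$ and splits at rate $B(x)$. It is then replaced by daughters of masses $xp_1,xp_2,\dots$, where $(p_i)$ has law $\kappa(x,\cdot)$, $\sum p_i=1$, and at least two of the $p_i$ are positive. The daughters, of which there may be infinitely many, evolve independently by the same rules. The \emph{growth-fragmentation process} $\Zz_t$ is the point measure of the masses present at time $t$, and $\PP_x$ is its law when started from one cell of mass $x$. We write $\br{m,f}=\int f\,\dd m$, and $\Cc$ for the continuous functions with compact support in $(0,\infty)$.

Our standing assumptions are those of Bertoin and Watson \cite{BW20}. The function $B$ is bounded and measurable, $c$ is continuous and positive, and $\gamma=\sup_{x>0}c(x)/x<\infty$. Let $X$ be the Markov process obtained by following, at each fission, the $i$-th daughter with probability $p_i$, and set $H(z)=\inf\{t>0:X_t=z\}$. We assume that $X$ is irreducible (it hits every point from every point with positive probability) and aperiodic (the finite values of $H(1)$ under $\PP_1$ are not carried by a lattice).

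The average behavior of $\Zz$ is governed by
\[
\Ee_t=\exp\int_0^t\frac{c(X_s)}{X_s}\,\dd s,\qquad L_{x,z}(q)=\EE_x\bigl[\e^{-qH(z)}\Ee_{H(z)};\,H(z)<\infty\bigr].
\]
The \emph{Malthus exponent} $\lambda=\inf\{q:L_{a,a}(q)<1\}$ does not depend on $a>0$ \cite[Proposition 3.1]{BW18}, and $L_{a,a}(\lambda)\le1$. We also put
\[
h(x)=xL_{x,1}(\lambda),\qquad \br{\nu_a,f}=a\,\EE_a\int_0^{H(a)}\e^{-\lambda t}\Ee_t\frac{f(X_t)}{X_t}\,\dd t .
\]
We call $\Zz$ \emph{$\lambda$-recurrent} if $L_{1,1}(\lambda)=1$, and \emph{$\lambda$-positive} if moreover $\beta=|L'_{1,1}(\lambda)|<\infty$. It was shown in \cite{BW18,Be19} that $\lambda$-positivity is the exact condition for \emph{Malthusian behavior} on average, that is, for $\e^{-\lambda t}\EE_x\br{\Zz_t,f}$ to converge for $f\in\Cc$ to a non-degenerate limit $h(x)\br{\nu,f}$. For the random population itself, the main result of \cite{BW20} is the following.

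\setcounter{theorem}{-1}
\begin{theorem}[Bertoin and Watson]\label{t:0}
Suppose that
\begin{equation}\label{e:BW}
\limsup_{x\to0}\frac{c(x)}x<\lambda\qquad\text{and}\qquad\limsup_{x\to\infty}\frac{c(x)}x<\lambda .
\end{equation}
Then the martingale $W_t=\e^{-\lambda t}\br{\Zz_t,h}$ has a limit $W_\infty$ with mean $h(x)$, and for every continuous $f$ with $f/h$ bounded, in $L^1(\PP_x)$,
\begin{equation}\label{e:strong}
\lim_{t\to\infty}\e^{-\lambda t}\br{\Zz_t,f}=\br{\nu,f}\,W_\infty .
\end{equation}
\end{theorem}

Condition \eqref{e:BW} implies that $\lambda>0$ and that $L_{1,1}$ is finite on a neighborhood of $\lambda$ (see \cite{Be19} and \cite[Section 4]{BW20}), which is much more than $\lambda$-positivity. We begin by determining exactly when the \emph{strong Malthusian behavior} \eqref{e:strong} occurs. Let $\Ss$ be the event of \emph{local survival}: some compact subset of $(0,\infty)$ contains cells at arbitrarily large times. We shall see that $\PP_x(\Ss)>0$ if and only if $\lambda>0$.

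\begin{theorem}\label{t:1}
The following are equivalent.
\begin{enumerate}
\item $\lambda>0$ and $\Zz$ is $\lambda$-positive.
\item For some $x>0$, $q\in\RR$ and nonnegative $f\in\Cc$, $\e^{-qt}\br{\Zz_t,f}$ converges in $\PP_x$-probability to a finite variable which is not a.s.\ zero.
\end{enumerate}
In that case, for every $x>0$ and every continuous $f$ with $f/h$ bounded, \eqref{e:strong} holds $\PP_x$-a.s.\ and in $L^1(\PP_x)$, with $\nu=\nu_1/\beta$. Furthermore $\EE_xW_\infty=h(x)$ and $\{W_\infty>0\}=\Ss$ a.s.
\end{theorem}

No $x\log x$ condition appears, because conservation of mass makes it automatic. Under \eqref{e:BW}, the same conservation also gives an exponential moment, and convergence in every $L^p$ (Proposition \ref{p:Lp}).

Our main concern is what happens when $\lambda>0$ but $\Zz$ is not $\lambda$-positive. The population may still survive locally, yet $\e^{-\lambda t}\Zz_t$ tends to zero in mean on compact sets, so \eqref{e:strong} carries no information. We therefore normalize the population by itself, and ask whether, for some Radon measure $\nu$ with full support,
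\begin{equation}\label{e:SN}
\frac{\br{\Zz_{t+s},f}}{\br{\Zz_t,g}}\longrightarrow\e^{\lambda s}\,\frac{\br{\nu,f}}{\br{\nu,g}}\qquad\text{for all }s\in\RR,\ f,g\in\Cc,\ g\ge0,\ g\ne0 .
\end{equation}
This retains both the growth rate and the profile from \eqref{e:strong}. In the recurrent regime, it needs no further assumption.

\begin{theorem}\label{t:2}
Suppose that $\lambda>0$ and that $\Zz$ is $\lambda$-recurrent. For every $x>0$, $\PP_x$-a.s.\ on $\Ss$, there is a set of times of density zero outside of which \eqref{e:SN} holds as $t\to\infty$, with $\nu=\nu_1$.
\end{theorem}

To remove the exceptional times and to reach transient processes, we use the following condition.
\begin{itemize}
\item[(H)] A fission has at most $D<\infty$ daughters, and the measures $\sum_i\kappa(x,\{p_i\in\cdot\})$ on $(0,1)$, $x>0$, are uniformly absolutely continuous with respect to Lebesgue measure.
\end{itemize}
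It holds, for instance, for binary fissions whose ratio has a density that does not depend on $x$. It puts no restriction on $c$ or $B$.

\begin{theorem}\label{t:3}
Suppose that \textup{(H)} holds, that $\lambda>0$, and that
\[
\text{$\Zz$ is $\lambda$-recurrent}\qquad\text{or}\qquad\limsup_{x\to\infty}c(x)/x<\lambda .
\]
Then for every $x>0$, $\PP_x$-a.s.\ on $\Ss$, \eqref{e:SN} holds as $t\to\infty$. In the first case $\nu=\nu_1$. In the second, $\nu$ is determined up to a constant by being proportional to $\nu_a$ on $(a,\infty)$ for every $a>0$.
\end{theorem}

In particular, under (H) and the explicit condition $c(x)=o(x)$ at infinity, almost surely either the population leaves every compact set for good, or \eqref{e:SN} holds. Nothing has to be checked about $\lambda$ or about small cells.

One might hope that \eqref{e:SN} holds whenever $\lambda>0$. We show that this is false in two ways. There is a $\lambda$-recurrent process for which the exceptional times of Theorem \ref{t:2} cannot be removed. There is also a process with uniform binary fissions and $\lambda>0$ for which \eqref{e:SN} fails even after removing any set of times of density zero. We do not characterize all the transient processes that satisfy \eqref{e:SN}.

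Let us compare with other work that followed Theorem \ref{t:0}. Horton and Watson \cite{HW} obtained almost sure convergence in a particular model with bounded masses; in its transient regime, they showed that the rescaled population vanishes. Bansaye, Berah and Cloez \cite{BBC} proved a general strong law, with an application to growth-fragmentation. They require an $L\log L$ condition and convergence of the mean semigroup in weighted total variation, at a rate $a_n$ with $\sum a_n/n<\infty$. Beyond $\lambda$-positivity, Jonckheere and Saglietti \cite{JS} gave $L^2$ laws for local branching at constant rate, assuming regularly varying asymptotics of the mean, and Louidor and Saglietti \cite{LS} proved an almost sure law for absorbed branching Brownian motion. Theorems \ref{t:2} and \ref{t:3} assume neither asymptotics of the mean nor non-degeneracy of a martingale.

Our approach starts from the regeneration at a fixed mass used in \cite{BW18}. The visits of cells to that mass form a general branching process, which we enumerate as Nerman \cite{Ne} does. For Theorem \ref{t:1} we borrow truncation and the passage from lower bounds to limits from \cite{AH}; see also \cite{EHK}. For the other two theorems, the point is that the discounted flow of visits is subexponential, while its fluctuations about suitable conditional means are exponentially small. Ratio limit arguments can therefore be run on a single realization. Their deterministic models are the theorems of Chung and Erd\H{o}s \cite{CE}, Stone \cite{St} and Kesten \cite{Ke}. Exceptional sets of times for renewal sequences appear in \cite{GL,Aa}, and our first counterexample is inspired by Dyson's example in \cite[\S I.10]{Ch}.

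Section \ref{s:visits} develops the common tools. The three theorems are proved in Sections \ref{s:pos}, \ref{s:rec} and \ref{s:smooth}, and Section \ref{s:ex} contains the examples.

\section{Visits to a fixed mass}\label{s:visits}

We use the construction of $\Zz$ in \cite[Section 2]{BW20}, and write $\Ff_t$ for the history of the cells up to time $t$. The \emph{lineage} of a cell is the trajectory of its mass and of its ancestors' masses. The letter $K$ denotes a compact subset of $(0,\infty)$. Constants $C$ may change from line to line, and may be random in almost sure statements.

Three facts will be used throughout. The first is the \emph{mass bound}: if lineages are stopped at times in $[0,t]$, the stopped cells have total mass at most $x\e^{\gamma t}$. The second is the many-to-one formula \cite[Section 3]{BW20}: if each lineage is stopped at a time $T$ determined by its own past, then for $G\ge0$,
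\[
\EE_x\sum_{u\text{ stopped}}G(T,Z^u_T)=x\,\EE_x\bigl[G(T,X_T)\Ee_T/X_T;\,T<\infty\bigr].
\]
The third concerns a mass $a>0$, which we now fix. For every $K$ there are $p_K>0$ and $s_K<\infty$ such that
\begin{equation}\label{e:access}
\PP_z(H(a)\le s_K)\ge p_K\qquad(z\in K).
\end{equation}
Indeed, let $X$ grow without jumping to a fixed point above $K$, and use irreducibility from there. Since $X$ is one of the lineages of $\Zz$, a cell with mass in $K$ has probability at least $p_K$ of reaching $a$ within time $s_K$, either itself or through a descendant.

A \emph{visit} is a pair formed by a cell and a time at which that cell has mass $a$. Its \emph{predecessor} is the previous visit on the same lineage, if there is one. The \emph{excursion} of a visit consists of the visiting cell and its descendants, each lineage being removed at its next visit. Time within an excursion is called \emph{age}, and $\xi$ denotes the point process of the ages of these next visits. The mass bound gives
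\begin{equation}\label{e:xi}
\xi([0,s])\le\e^{\gamma s}.
\end{equation}
Set $F(\dd s)=\e^{-\lambda s}\EE\,\xi(\dd s)$. By the many-to-one formula, $\int\e^{(\lambda-q)s}F(\dd s)=L_{a,a}(q)$. This is at most $1$ for $q=\lambda$ and, by strict monotonicity, exceeds $1$ for $q<\lambda$. Let $F^A$ be the restriction of $F$ to $[0,A]$. Let $\bar F(s)=F((s,\infty))$ for $s\ge0$, and $\bar F(s)=0$ for $s<0$.

Write $N$ for the point measure of the times of all visits, and
\[
Y(\dd t)=\e^{-\lambda t}N(\dd t).
\]
Then $\EE_xY=F_x*\sum_{j\ge0}F^{*j}$, where $F_x$ is the discounted intensity of the visits without predecessor. We have $F_a=\delta_0$, and for $x\neq a$ the mass of $F_x$ is $xL_{x,a}(\lambda)/a$. This is finite, because
\[
L_{a,a}(q)\ge\EE_a[\e^{-qH(x)}\Ee_{H(x)};H(x)<H(a)]\,L_{x,a}(q)
\]
and the expectation is positive. Renewal theory \cite[Chapter XI]{Fe} now gives
\begin{equation}\label{e:renewal}
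\sup_t\EE_xY([t,t+1])<\infty,
\end{equation}
and $\EE_xY([t,t+1])\to0$ unless $F$ is a probability measure with finite mean.

We list the visits chronologically, at times $\sigma_1\le\sigma_2\le\cdots$. If they run out, we put $\sigma_n=\infty$ and append independent excursions. Let $\Gg_n$ be generated by the lineages up to their first visit and by the first $n$ excursions. As in \cite{Ne}, the branching property shows that $\sigma_n$ is $\Gg_{n-1}$-measurable, that the $n$-th excursion is independent of $\Gg_{n-1}$, and that the excursions are identically distributed. A subscript $n$ refers to the $n$-th excursion.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item $\EE_x\Zz_t(K)\le C\e^{\lambda t}\,\EE_xY([t,t+s_K])$, and $\nu_a$ is a Radon measure with full support.
\item $\Ss=\{N(\RR_+)=\infty\}$ a.s., and $\PP_x(\Ss)>0$ if and only if $\lambda>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
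(i) The inequality follows from \eqref{e:access}. The same argument within an excursion gives $\nu_a(K)\le C\int F([s,s+s_K])\,\dd s<\infty$. The support is full because $X$ can hit any point before returning to $a$, and then grow for a while.

(ii) At any time when $K$ is occupied, the conditional probability of a later visit is at least $p_K$. L\'evy's zero-one law, applied along rational times with a slightly enlarged $K$, gives the first claim.

Under the predecessor relation, the visits form a Galton--Watson forest with mean offspring $L_{a,a}(0)$, and this mean exceeds $1$ exactly when $\lambda>0$. When $\lambda\le0$, the number of roots has finite mean. Finally $\PP(\xi(\RR_+)\ge2)>0$, since a fission produces two cells which can both reach $a$. The second claim follows.
\end{proof}

For the rest of this section, $\lambda>0$ and $F$ is non-lattice. The latter is our standing assumption when $a=1$; other values of $a$ are only used in Section \ref{s:smooth}, where $F$ has a density.

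Fix a countable family $\Dd$ of non-zero, nonnegative, compactly supported $\mathcal C^1$ functions on $\RR$. We choose it so that every open interval contains the support of a member, and every nonnegative continuous function with compact support is a uniform limit of members supported in a common compact set. Fix $\varphi_0\in\Dd$ with integral $1$, and set
\[
y(t)=Y*\varphi_0(t).
\]
Let $Y^A$ be the part of $Y$ coming from visits that have a predecessor at most $A$ time units earlier.

\begin{lemma}\label{l:lln}
Almost surely, $N([0,t])=O(t^2\e^{\lambda t})$. Moreover:
\begin{enumerate}
\item for a bounded functional $\chi$ of the excursion, a.s.\ and uniformly over intervals $J\subset[0,t]$,
\[
\sum_{\sigma_n\in J}\chi_n=N(J)\,\EE\chi+o(\e^{3\lambda t/4});
\]
\item for $A\in\NN$ and $\varphi\in\Dd$, a.s.,
\[
Y*\varphi(t)\ge Y^A*\varphi(t)=Y*F^A*\varphi(t)+O(\e^{-\lambda t/4}).
\]
\end{enumerate}
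\end{lemma}

\begin{proof}
The first bound follows from \eqref{e:renewal} and the Borel--Cantelli lemma. Since $\sum_{n\le j}(\chi_n-\EE\chi)=O(j^{2/3})$ a.s., it implies (i).

For (ii), the difference $G(t)=(Y^A-Y*F^A)*\varphi(t)$ is a sum of martingale differences for $(\Gg_n)$. By \eqref{e:xi}, the $n$-th term is bounded by $C\e^{-\lambda\sigma_n}\Ind{|t-\sigma_n|\le C}$. The same holds for $G'$, so \eqref{e:renewal} gives $\EE[G(t)^2+G'(t)^2]\le C\e^{-\lambda t}$. We conclude by Borel--Cantelli and the inequality
\begin{equation}\label{e:sob}
\sup_{[n,n+1]}G^2\le2\int_n^{n+1}(G^2+G'^2)\,\dd t.\qedhere
\end{equation}
\end{proof}

The next lemma shows that these error terms are negligible.

\begin{lemma}\label{l:growth}
Almost surely on $\Ss$, $\log Y*\varphi(t)=o(t)$ for every $\varphi\in\Dd$. In addition, for every $R$ there is $s_0$ such that $Y([t-R,t+R])\le Cy(t+s_0)$ for all large $t$.
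\end{lemma}

\begin{proof}
Fix $\varphi$ and $R$, and let $\varphi$ be positive on an open interval of length $\ell$. As $F$ is non-lattice, for $A$ large the additive semigroup generated by the support of $F^A$ has two elements at a distance in $(0,\ell)$. It then meets every sufficiently distant open interval of length $\ell$. Hence, for suitable $m$ and $s_0$, the function $\sum_{k\le m}(F^A)^{*k}*\varphi$ is bounded away from $0$ on $[s_0-R,s_0+R]$. Iterating Lemma \ref{l:lln}(ii) yields
\begin{equation}\label{e:harnack}
Y([t-R,t+R])\le C\,Y*\varphi(t+s_0)+O(\e^{-\lambda t/4}).
\end{equation}
So the second claim follows from the first. The upper bound in the first claim is contained in Lemma \ref{l:lln}.

For the lower bound, take $3\lambda/4<q<q'<\lambda$. Since $L_{a,a}(q')>1$, there are $\delta>0$ and $m$ with $\sum_{j=1}^m\mu_j\e^{-q'j\delta}>1$, where $\mu_j=\EE\,\xi(((j-1)\delta,j\delta])$. On $\Ss$, the strong law of large numbers gives
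\[
N([0,t])\ge\sum_{j=1}^m\sum_{\sigma_n\le t-j\delta}\xi_n(((j-1)\delta,j\delta])=(1+o(1))\sum_{j=1}^m\mu_jN([0,t-j\delta]).
\]
By induction over time steps of length $\delta$, $\liminf\e^{-q't}N([0,t])>0$. In particular, $\e^{(\lambda-q)n}Y([n,n+1])$ is unbounded.

Put $\psi(t)=\e^{(\lambda-q)t}Y*\varphi(t)$. By \eqref{e:harnack}, there are arbitrarily late intervals of any prescribed length on which $\psi\ge1$. Choose $A$ with $\theta=\int_{[1/A,A]}\e^{(\lambda-q)s}F(\dd s)>1$. Lemma \ref{l:lln}(ii) gives
\[
\psi(t)\ge\theta\inf_{[t-A,t-1/A]}\psi-o(1).
\]
Thus the inequality $\psi\ge1$ propagates from a late interval of length $A$ to all later times. Now let $q\uparrow\lambda$.
\end{proof}

Call a sequence $t_k\to\infty$, which may be random, \emph{regular} if the measures $Y(t_k+\cdot)/y(t_k)$ converge vaguely to Lebesgue measure on $\RR$. In that case $t_k+s$ is also regular, and $y(t_k+s)/y(t_k)\to1$ locally uniformly in $s$.

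Let $\Zz^A_t$ be the part of $\Zz_t$ made of the cells whose lineage has a visit in $[t-A,t]$. For $f\in\Cc$, let $\chi(s)$ be the sum of $f$ over the cells of an excursion at age $s$. Define $\br{\nu_a^A,f}=\int_0^A\e^{-\lambda s}\EE\chi(s)\,\dd s$, so that $\nu_a^A\uparrow\nu_a$ as $A\to\infty$.

\begin{lemma}\label{l:young}
Almost surely on $\Ss$, for all regular sequences, all $A\in\NN$ and all $f\in\Cc$,
\[
\e^{-\lambda t_k}\br{\Zz^A_{t_k},f}/y(t_k)\to\br{\nu^A_a,f}.
\]
\end{lemma}

\begin{proof}
It suffices to treat a countable dense family of functions $f$. We have
\[
\br{\Zz^A_t,f}=\sum_{t-A\le\sigma_n\le t}\chi_n(t-\sigma_n).
\]
The mass bound shows that $\chi$ is bounded on $[0,A]$ by a constant. Only cells born with a mass above some positive threshold contribute to it, and the expected total mass born before age $A$ is at most $\|B\|_\infty Aa\e^{\gamma A}$. So $\chi$ has a.s.\ finitely many discontinuities on $[0,A]$.

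Partition $[0,A]$ into equal intervals $I$, and let $\chi^+(I)$ be the supremum of $\chi$ on $I$. By Lemma \ref{l:lln}(i),
\[
\br{\Zz^A_t,f}\le\sum_IN(t-I)\,\EE\chi^+(I)+o(\e^{3\lambda t/4}).
\]
After division by $\e^{\lambda t}y(t)$, the error vanishes by Lemma \ref{l:growth}, and along $(t_k)$ the sum tends to $\sum_I\EE\chi^+(I)\int_I\e^{-\lambda s}\dd s$. As the mesh goes to $0$, this tends to $\br{\nu_a^A,f}$ by bounded convergence. The lower bound is proved in the same way with infima.
\end{proof}

\section{The exact condition for strong Malthusian behavior}\label{s:pos}

In this section $a=1$. The process is then $\lambda$-positive exactly when $F$ is a probability measure with finite mean, and this mean is $\beta=\int\bar F$.

\begin{proof}[Proof of Theorem \ref{t:1}]
Assume (ii). The limit vanishes off $\Ss$, so $\PP_x(\Ss)>0$ and $\lambda>0$. Since $\br{\nu_1,f}>0$, the proof of Lemma \ref{l:young} provides an open interval $I$ with $\EE\inf_I\chi>0$. Lemmas \ref{l:lln}(i) and \ref{l:growth} then give $\br{\Zz_t,f}\ge\e^{\lambda t-o(t)}$ on $\Ss$, whence $q\ge\lambda$. If $\Zz$ were not $\lambda$-positive, Lemma \ref{l:basic}(i) would give $\e^{-qt}\EE_x\br{\Zz_t,f}\to0$, a contradiction. So (i) holds.

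We now assume (i) and prove the remaining assertions, which clearly imply (ii).

\emph{Step 1: the $x\log x$ condition.} Let $\hat\xi(s)=\int_{(s,\infty)}\e^{-\lambda r}\xi(\dd r)$. By \eqref{e:xi}, $\hat\xi(0)-\hat\xi(s)\le\e^{\gamma s}$. Hence $\hat\xi(0)\le2\hat\xi(s)$ on the event $\{\hat\xi(0)>2\e^{\gamma s}\}$, and
\begin{equation}\label{e:xlogx}
\EE[\hat\xi(0);\,\hat\xi(0)>2\e^{\gamma s}]\le2\bar F(s).
\end{equation}
Write $\hat\xi_n(s)-\bar F(s)=\Delta_n(s)+\Delta^*_n(s)$, where $\Delta_n(s)$ is the variable $\hat\xi_n(s)\Ind{\hat\xi_n(0)\le2\e^{\lambda\sigma_n/2}}$ centered given $\Gg_{n-1}$. Then
\begin{equation}\label{e:small}
\EE[\Delta_n(s)^2\mid\Gg_{n-1}]\le2\e^{\lambda\sigma_n/2}\bar F(s).
\end{equation}
By \eqref{e:xlogx} and \eqref{e:renewal}, and since $\bar F$ is monotone and integrable on $\RR_+$,
\begin{equation}\label{e:big}
\EE\sum_n\e^{-\lambda\sigma_n}\sup_s|\Delta^*_n(s)|\le4\int\bar F\Bigl(\frac{\lambda t}{2\gamma}\Bigr)\,\EE Y(\dd t)<\infty .
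\end{equation}

\emph{Step 2: the martingale.} Let $V_t$ be the sum of $\e^{-\lambda\sigma}$ over the visits at times $\sigma>t$ that have no predecessor after time $t$. Let $V^0$ be the same sum over all the visits without predecessor, so that $\EE_xV^0=h(x)$. Then
\[
V_t=V^0+\sum_{\sigma_n\le t}\e^{-\lambda\sigma_n}\bigl(\Delta_n(0)+\Delta_n^*(0)\bigr).
\]
By \eqref{e:small}, the terms $\Delta_n$ form an $L^2$-bounded martingale. By \eqref{e:big}, the terms $\Delta^*_n$ are absolutely summable in $L^1$. So $V_t$ converges a.s.\ and in $L^1$ to some $W_\infty$, and $\EE_xV_t=\EE_xW_\infty=h(x)$.

Clearly $W_\infty=0$ off $\Ss$. On $\{\sigma_n<\infty\}$, the descent of the $n$-th visit shows that $\PP(W_\infty>0\mid\Gg_{n-1})\ge\PP_1(W_\infty>0)>0$. By L\'evy's zero-one law, $W_\infty>0$ a.s.\ on $\Ss$.

The branching property at time $t$ gives $\EE[V_{t+s}\mid\Ff_t]=W_t$ for all $s\ge0$. Therefore $W_t=\EE[W_\infty\mid\Ff_t]$ is uniformly integrable, and converges a.s.\ to $W_\infty$ along the rationals.

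The function $h$ is continuous. Indeed, let $x(s)$ be the mass of the initial cell and $\zeta$ its fission time, which has no atoms. The identity $\EE_xW_s=h(x)$ reads
\[
h(x)=\e^{-\lambda s}\PP_x(\zeta>s)\,h(x(s))+\EE_x\Bigl[\e^{-\lambda\zeta}\sum_ih(x(\zeta)p_i);\,\zeta\le s\Bigr],
\]
so $h(x(s))$ is continuous in $s$. By Fatou's lemma, $W_t\le\liminf_{r\downarrow t,\,r\in\mathbb Q}W_r$ for all $t$. Thus $\limsup W_t\le W_\infty$ along the reals.

\emph{Step 3: the flow of visits.} Up to the contribution of the visits without predecessor, which tends to $0$, we have
\[
V_t-Y*\bar F(t)=\sum_{\sigma_n\le t}\e^{-\lambda\sigma_n}\Delta_n(t-\sigma_n)+\sum_{\sigma_n\le t}\e^{-\lambda\sigma_n}\Delta^*_n(t-\sigma_n).
\]
The second sum tends to $0$ a.s., by \eqref{e:big} and dominated convergence. By \eqref{e:small}, the integral over $t$ of the square of the first sum has expectation at most $2\beta\int\e^{-\lambda s/2}\EE Y(\dd s)<\infty$. Hence, a.s., $Y*\bar F(t+\cdot)\to W_\infty$ in $L^1_{\rm loc}$. As $\bar F(0+)=1$, it follows that $\sup_tY([t,t+1])<\infty$.

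Let $\Lambda$ be a vague limit point of $Y(t+\cdot)$. The uniform bound allows us to pass to the limit, and $\Lambda*\bar F*\varphi\equiv W_\infty\int\varphi$ for every continuous $\varphi$ with compact support. For $\varphi\in\Dd$ we have $\bar F*\varphi'=\varphi-F*\varphi$, so the bounded continuous function $\Lambda*\varphi$ is invariant under convolution with $F$. By the Choquet--Deny lemma \cite[Chapter XI]{Fe} it is constant, and thus equals $\beta^{-1}W_\infty\int\varphi$. Consequently $y(t)\to W_\infty/\beta$, and on $\Ss$ every sequence is regular.

\emph{Step 4: conclusion.} By Lemma \ref{l:young} and monotone approximation,
\[
\liminf_{t\to\infty}\e^{-\lambda t}\br{\Zz_t,f}\ge W_\infty\br{\nu_1,f}/\beta
\]
for every continuous $f\ge0$. The branching property at age $s$ gives $\br{\nu_1,h}=\int\bar F(s)\,\dd s=\beta$. If $0\le f\le h$, we apply the lower bound to $f$ and to $h-f$. Since $\limsup W_t\le W_\infty$, this proves \eqref{e:strong} a.s. Convergence in $L^1$ follows from the uniform integrability of $W$, and general $f$ are handled by linearity.
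\end{proof}

We end this section with a stronger mode of convergence under the hypothesis of Theorem \ref{t:0}.

\begin{proposition}\label{p:Lp}
Under \eqref{e:BW}, $\|\sup_tW_t\|_p\le Cp$ for all $p\ge2$. Hence $\sup_tW_t$ has a finite exponential moment, and \eqref{e:strong} holds in $L^p(\PP_x)$ for every $p<\infty$.
\end{proposition}

\begin{proof}
Under \eqref{e:BW}, $h(z)\le Cz$ (see \cite[Section 4]{BW20}). Choose $\lambda'\in(0,\lambda)$ with $c(z)\le\lambda'z$ outside a compact set. Then every mass at time $t$ is at most $C\e^{\lambda't}$, and $c(z)\le\lambda'z+Ch(z)$ for all $z$. The total mass $M_t$ therefore satisfies
\[
M_t\le x+\int_0^t(\lambda'M_s+C\e^{\lambda s}W_s)\,\dd s .
\]
Set $b_n=1+\|W_n\|_p$. The inequalities of Gronwall and Minkowski give $\|M_n\|_p\le C\e^{\lambda n}b_n$.

Given $\Ff_n$, $W_{n+1}$ is a sum of independent terms, and the term of a cell with mass $z$ lies in $[0,C\e^{-\lambda n}z]$. By Hoeffding's inequality, $W_{n+1}-W_n$ is conditionally sub-Gaussian with variance parameter at most $C\e^{(\lambda'-2\lambda)n}M_n$. Hence
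\[
b_{n+1}\le b_n+C\sqrt{p\,b_n}\,\e^{-(\lambda-\lambda')n/2}.
\]
Summing the increments of $\sqrt{b_n}$ yields $b_n\le Cp$, and Doob's inequality concludes.
\end{proof}

\section{The recurrent regime}\label{s:rec}

Here $a=1$, $\lambda>0$, and $F$ is a probability measure whose mean may be infinite. We first show that \eqref{e:SN} holds along every regular sequence, and then that most times are regular.

\begin{lemma}\label{l:old}
Almost surely on $\Ss$, $\e^{-\lambda t_k}\br{\Zz_{t_k},f}/y(t_k)\to\br{\nu_1,f}$ for all regular sequences and all $f\in\Cc$. In particular, \eqref{e:SN} holds along such sequences with $\nu=\nu_1$.
\end{lemma}

\begin{proof}
Fix $K$ and $A\in\NN$. Stop each lineage at the first time $T\in[n,n+1]$ at which it lies in $K$, provided that it has no visit in $[n-A,T]$. Let $J_n$ be the number of stopped cells. By the mass bound,
\[
(\Zz_t-\Zz_t^{A+1})(K)\le C_KJ_n\qquad(n\le t\le n+1).
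\]
By \eqref{e:access} and the branching property at stopping lines \cite{Ja}, the stopped cells independently lead to a visit within time $s_K$, each with probability at least $p_K$. The first such visits are not counted in $Y^A$. The binomial deviation bound and Borel--Cantelli show that, a.s.\ for large $n$,
\[
J_n\le n+C_K\e^{\lambda n}(Y-Y^A)([n,n+1+s_K]).
\]
Choose $\varphi\in\Dd$ with $\varphi\ge1$ on $[-1-s_K,1]$. Along a regular sequence, Lemmas \ref{l:lln}(ii) and \ref{l:growth} give $(Y-Y^A)*\varphi(t_k)/y(t_k)\to\bar F(A)\int\varphi$; this is where recurrence is used. Therefore
\[
\limsup_k\e^{-\lambda t_k}(\Zz_{t_k}-\Zz^{A+1}_{t_k})(K)/y(t_k)\le C_K\bar F(A),
\]
with $C_K$ independent of $A$. Combine this with Lemma \ref{l:young} and let $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Fix a realization in $\Ss$ for which Lemmas \ref{l:lln}(ii), \ref{l:growth} and \ref{l:old} hold. The only randomness below is that of a time $\theta$ uniform on $[T,2T]$, whose expectation we denote by $\mathbf E$. We claim that $\Lambda_T=Y(\theta+\cdot)/y(\theta)$ converges in probability to Lebesgue measure as $T\to\infty$.

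Let $\varphi\in\Dd$, $v=Y*\varphi$ and $\Psi(r)=r-1-\log r\ge0$. By Lemmas \ref{l:lln}(ii) and \ref{l:growth}, $v*F^A(t)\le(1+o(1))v(t)$. Hence
\[
\int\Psi\Bigl(\frac{v(t-s)}{v(t)}\Bigr)F^A(\dd s)\le\bar F(A)+o(1)+\int\bigl(\log v(t)-\log v(t-s)\bigr)F^A(\dd s).
\]
The average of the last term over $t\in[T,2T]$ telescopes, and tends to $0$ because $\log v(t)=o(t)$. Since the left-hand side increases with $A$ while $\bar F(A)\to0$, we obtain, for every $A$,
\begin{equation}\label{e:gap}
\mathbf E\int\Psi\Bigl(\frac{v(\theta-s)}{v(\theta)}\Bigr)F^A(\dd s)\longrightarrow0 .
\end{equation}

Next, the family $(\Lambda_T)$ is tight. Indeed, take $R$ with $\operatorname{supp}\varphi_0\subset[-R,R]$, and $s_0$ as in Lemma \ref{l:growth}. For large $t$,
\[
y(t)\le CY([t-R,t+R])\le C'y(t+s_0).
\]
So $\log(y(\theta+s_0)/y(\theta))$ is bounded below, and its mean tends to $0$ by telescoping. It is thus bounded in $L^1$, which makes $\Lambda_T([-R,R])$ tight.

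Let $\Lambda$ be a limit in law of $\Lambda_T$ along a subsequence. A bounded shift changes the law of $\theta$ by $o(1)$ in total variation. Thus \eqref{e:gap} implies, for all $R$ and $A$,
\[
\mathbf E\int_{-R}^R\dd r\int F^A(\dd s)\,\frac{|\Lambda_T*\varphi(r-s)-\Lambda_T*\varphi(r)|}{\Lambda_T*\varphi(r-s)+\Lambda_T*\varphi(r)}\longrightarrow0 .
\]
With the convention $0/0=0$, the integrand is lower semicontinuous in the measure. By Fatou's lemma and continuity, every point of the support of $F$ is a period of $\Lambda*\varphi$. As $F$ is non-lattice, $\Lambda*\varphi$ is constant. This holds for all $\varphi\in\Dd$, and $\Lambda*\varphi_0(0)=1$, so $\Lambda$ is Lebesgue measure. The claim is proved.

Consequently, for every vague neighborhood of Lebesgue measure, the times $t$ at which $Y(t+\cdot)/y(t)$ lies outside it have density zero. A diagonal argument produces one set of density zero outside of which every sequence tending to infinity is regular. Lemma \ref{l:old} completes the proof.
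\end{proof}

\section{Absolutely continuous fissions}\label{s:smooth}

We now assume (H) and $\lambda>0$, and $a>0$ is arbitrary. The main step is the following result, which uses neither recurrence nor any bound involving $c$ and $\lambda$.

\begin{proposition}\label{p:reg}
The measure $F$ has a density and, a.s.\ on $\Ss$, every sequence of times tending to infinity is regular.
\end{proposition}

The proof relies on a classical type of estimate for convolutions, in the spirit of \cite{CE,St}.

\begin{lemma}\label{l:conv}
Given $\ell,M,R,\eta>0$, there is $\delta>0$ such that the following holds for all large $j$. If $p$ is a convolution of $j$ probability densities on $[0,\ell]$, each bounded by $M$, then
\[
p(t+s)\le(1+\eta)p(t)+\e^{-\delta j}\qquad(t\in\RR,\ |s|\le R).
\]
\end{lemma}

\begin{proof}
Let $\bar t$ be the mean of $p$, and let $\alpha>0$ be small. Suppose first that $|t-\bar t|>\alpha j$. Bounding one factor by $M$ and applying Hoeffding's inequality to the others gives $p(t+s)\le\e^{-\delta j}$ for some $\delta=\delta(\alpha)>0$.

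Suppose now that $|t-\bar t|\le\alpha j$. Tilt each factor by $\e^{\theta r}$, where $|\theta|\le1$. The tilted densities are bounded by $M\e^\ell$, so their variances are at least some $v>0$. If $\alpha\le v$, there is therefore $|\theta|\le\alpha/v$ for which the tilted convolution $p_\theta$ has mean $t$.

The tilted factors have uniformly bounded supports and densities. Their characteristic functions are thus bounded in $L^2$, and have modulus at most $\exp(-C^{-1}\min(\zeta^2,1))$ at the point $\zeta$. Fourier inversion gives the local limit theorem for $p_\theta$, uniformly in the factors (see \cite[Chapter VII]{Pe}). Hence $p_\theta(t+s)/p_\theta(t)\to1$ uniformly for $|s|\le R$, and
\[
p(t+s)/p(t)=\e^{-\theta s}p_\theta(t+s)/p_\theta(t)\le\e^{\alpha R/v}(1+o(1)).
\]
It remains to choose $\alpha$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:reg}]
\emph{Step 1: the intensity of lineages.} We describe a mass $u$ by its position $\int_a^u\dd r/c(r)\in\RR$, and keep the notation $B$ for the fission rate. Cells now move at unit speed, and visits take place at $0$. The mean measure of the daughters of a mother splitting at $w$ has a density $\rho(w,\cdot)$ on $(-\infty,w)$, of total mass at most $D$. The derivative of the daughter-to-mother ratio with respect to the daughter's position is at most $\gamma$, so (H) gives
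\begin{equation}\label{e:UI}
\sup_w\int\rho(w,z)\Ind{\rho(w,z)>M}\,\dd z\to0\qquad(M\to\infty).
\end{equation}

Consider a visit made by a cell of generation $k$. Its lineage starts at $z_0$, jumps from $w_i$ to $z_i$ for $1\le i\le k$, and ends at $w_{k+1}=0$. With $S(z,w)=\Ind{z\le w}\exp(-\int_z^wB)$, the intensity of such lineages is
\begin{equation}\label{e:int}
S(z_0,w_1)\prod_{i=1}^kB(w_i)\rho(w_i,z_i)S(z_i,w_{i+1})\,\dd w_i\,\dd z_i .
\end{equation}
The visit occurs at time
\begin{equation}\label{e:time}
\sum_{i=0}^k(w_{i+1}-z_i)=-z_0+\sum_{i=1}^k(w_i-z_i).
\end{equation}
In particular, $F$ has a density.

\emph{Step 2: smooth visits.} We choose constants in the following order. Take $\varepsilon\in(0,1)$ with $D^\varepsilon\le\e^{\lambda/2}$. Put $C_1=4\e D\|B\|_\infty+1$ and $\ell=20/\varepsilon$. A large $M$ will be fixed shortly. Define
\[
q(w,z,w')=\rho(w,z)S(z,w')\Ind{\rho(w,z)\le M,\ w-z\le\ell,\ w'-z\le\ell},\qquad\bar q(w,w')=\int q(w,z,w')\,\dd z .
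\]
For $1\le i<k$, the $i$-th \emph{step} of the lineage is $(w_i,z_i,w_{i+1})$. A step $(w,z,w')$ is called
\begin{itemize}
\item \emph{long} if $w-z>\ell$ or $w'-z>\ell$;
\item \emph{good} if $q(w,z,w')>0$ and $\bar q(w,w')\ge1/M$;
\item \emph{bad} otherwise.
\end{itemize}
For every $w$, the kernel $\rho(w,z)S(z,w')B(w')\,\dd z\,\dd w'$ has mass at most $D$. Its mass on bad steps is at most $\delta_M$, defined as the supremum in \eqref{e:UI} plus $2\ell\|B\|_\infty/M$. We fix $M$ so that $(2D)^{C_1}\delta_M^{\varepsilon/4}<1$.

Let $n$ be large and $m=\lfloor\varepsilon n\rfloor$. Call a visit \emph{smooth} if its generation $k$ lies in $[m,C_1n]$ and at least $m/2$ of the steps $k-m+1,\dots,k-1$ are good.

By \eqref{e:time}, a visit before time $2n$ has at most $(4n+|z_0|)/\ell\le m/4-1$ long steps. If it is not smooth, it therefore falls in one of three classes.
\begin{itemize}
\item Its generation is less than $m$. There are at most $D^m\le\e^{\lambda n/2}$ such visits.
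\item Its generation exceeds $C_1n$. The expected number of such visits is at most $\sum_{k>C_1n}(2nD\|B\|_\infty)^k/k!\le1$.
\item Its generation $k$ is at most $C_1n$, and it has at least $m/4$ bad steps. By \eqref{e:int}, the expected number of such visits is at most $\sum_{k\le C_1n}(2D)^k\delta_M^{m/4}=O(1)$.
\end{itemize}
Hence, for each $R$, the non-smooth visits contribute $O(\e^{-\lambda n/4})$ to $Y([n-R,n+1+R])$, a.s.

\emph{Step 3: concentration.} Let $Y_{n,k}$ be the part of $Y$ formed by the smooth visits of generation $k$, at all times. Let $P_{n,k}$ be its conditional expectation given the birth times and birth masses of generation $k-m$, and put $P_n=\sum_kP_{n,k}$.

Take $\varphi\in\Dd$ and $t\in[n,n+1]$. Under this conditioning, $Y_{n,k}*\varphi(t)$ is a sum of independent terms, one for each cell of generation $k-m$, and each term is at most $CD^m\e^{-\lambda n}$. By \eqref{e:renewal},
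\[
\EE\bigl[((Y_{n,k}-P_{n,k})*\varphi(t))^2\bigr]\le CD^m\e^{-\lambda n}\,\EE[Y*|\varphi|(t)]\le C\e^{-\lambda n/2}.
\]
The same bound holds for $\varphi'$. We sum over $k\le C_1n$, and use \eqref{e:sob}, Borel--Cantelli and Step 2, to get
\begin{equation}\label{e:conc}
\sup_{t\in[n,n+1]}|Y*\varphi(t)-P_n*\varphi(t)|=O(\e^{-\lambda n/8})\qquad\text{a.s.}
\end{equation}
A visit of generation $k$ is preceded by at most $k$ visits on its lineage. Therefore
\[
\EE P_n(\RR)\le F_x(\RR)\sum_{j\le C_1n}F(\RR)^j\le Cn,
\]
and $P_n(\RR)\le n^3$ for large $n$, a.s.

\emph{Step 4: smoothing.} Compute $P_{n,k}$ from \eqref{e:int}, started at a cell of generation $k-m$. Fix the set of good steps among $k-m+1,\dots,k-1$, all the $w_i$, and those $z_i$ whose index is not in this set. By \eqref{e:time}, the discount factor is a product over the jumps. So the remaining variables $w_i-z_i$ are independent, with densities proportional to
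\[
r\mapsto\e^{-\lambda r}q(w_i,w_i-r,w_{i+1}).
\]
These densities are carried by $[0,\ell]$ and bounded by $M^2\e^{\lambda\ell}$. Thus $P_n$ is a mixture of translates of convolutions of at least $m/2$ such densities.

By Lemma \ref{l:conv} and the bound on $P_n(\RR)$, for all $R,\eta>0$ there is $\delta>0$ such that, for large $n$, the density $p_n$ of $P_n$ satisfies
\[
p_n(t+s)\le(1+\eta)p_n(t)+\e^{-\delta n}\qquad(t\in\RR,\ |s|\le R).
\]
If $\varphi$ is supported in $[-R,R]$, it follows that
\[
(1+\eta)^{-1}\bigl(p_n(t)-\e^{-\delta n}\bigr)\le\frac{P_n*\varphi(t)}{\int\varphi}\le(1+\eta)p_n(t)+\e^{-\delta n}.
\]
On $\Ss$ we have $y(t)=\e^{o(t)}$, by Lemma \ref{l:growth}. So the last display and \eqref{e:conc}, applied to $\varphi$ and to $\varphi_0$, give $Y*\varphi(t)/y(t)\to\int\varphi$. As $\varphi\in\Dd$ is arbitrary, the proposition follows.
\end{proof}

In the transient case, we need a substitute for Lemma \ref{l:old}. It comes from the next estimate; related bounds for killed processes appear in \cite{Be19}.

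\begin{lemma}\label{l:killed}
If $\limsup_{x\to\infty}c(x)/x<\lambda$, there is $\eta>0$ such that
\[
e(t):=\sup_{z\ge a}\EE_z\bigl[\e^{-\lambda t}\Ee_t;\,X_s>a\text{ for all }s\in(0,t]\bigr]=O(\e^{-\eta t}).
\]
\end{lemma}

\begin{proof}
The function $e$ is submultiplicative and locally bounded, so it suffices to show that $e(t)\to0$. Choose $b>a$ and $\eta_0\in(0,\lambda)$ with $c(z)/z\le\lambda-\eta_0$ for $z\ge b$. Differentiating $\e^{-(\lambda-\eta_0)t}\Ee_t$ gives
\[
\e^{-\lambda t}\Ee_t\le\e^{-\eta_0t}+\gamma\int_0^t\e^{-\eta_0(t-s)}\e^{-\lambda s}\Ee_s\Ind{X_s<b}\,\dd s .
\]
Let $z\in[a,b]$. By \eqref{e:access}, and because $X$ can grow from $a$ to $z$ without jumping, with probability bounded below,
\[
\EE_z[\e^{-\lambda s}\Ee_s;\,X_s<b,\ X>a\text{ on }(0,s]]\le C\,\EE_z[\e^{-\lambda H(a)}\Ee_{H(a)};\,s<H(a)<\infty]\le C'\bar F(s).
\]
For such $z$, the expectation defining $e(t)$ is thus at most a bounded function $e_0(t)$ which tends to $0$. For $z>b$, the strong Markov property at the entrance time into $(0,b]$ bounds it by $\e^{-\eta_0t}+\sup_{r\le t}\e^{-\eta_0r}e_0(t-r)$, which also tends to $0$.
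\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
In the $\lambda$-recurrent case, combine Proposition \ref{p:reg} with Lemma \ref{l:old}. Suppose now that $\limsup_{x\to\infty}c(x)/x<\lambda$, and take $K\subset(a,\infty)$.

Let $M_j(s)$ be the total mass, at age $s$, of the cells of the $j$-th excursion which lie above $a$. Let $M_0(t)$ be the total mass at time $t$ of the cells above $a$ whose lineage has no visit. There are no upward jumps, so the lineages of all these cells have stayed above $a$. By Lemma \ref{l:killed}, $\EE M_j(s)\le C\e^{(\lambda-\eta)s}$ for $j\ge0$. By the mass bound, $M_j(s)\le a\e^{\gamma s}$ for $j\ge1$, and for $t\in[n,n+1]$,
\[
(\Zz_t-\Zz^{A+1}_t)(K)\le C_K\Bigl(M_0(n)+\sum_{\sigma_j<n-A}M_j(n-\sigma_j)\Bigr).
\]

Fix $\varepsilon\in(0,1)$ with $2\gamma\varepsilon<\lambda/4$. The term $M_0(n)$ and the terms with $\sigma_j<(1-\varepsilon)n$ have total expectation $O(\e^{(\lambda-\eta\varepsilon)n})$. Their sum is therefore $O(\e^{(\lambda-\eta\varepsilon/2)n})$ a.s.

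Center each remaining term given $\Gg_{j-1}$. The centered sum has second moment at most $C\e^{2\gamma\varepsilon n}\EE N([0,n])=O(\e^{5\lambda n/4})$, so it is $O(\e^{3\lambda n/4})$ a.s. On $\Ss$, both bounds are negligible compared with $\e^{\lambda n}y(n)$.

It remains to bound the sum of the conditional means. By Proposition \ref{p:reg}, $Y([i,i+1])\le2y(i)$ and $y(i)\le\e^{\eta/2}y(i+1)$ for all large $i$. For large $n$, this sum is thus at most
\[
C\e^{\lambda n}\int_{[(1-\varepsilon)n,\,n-A)}\e^{-\eta(n-s)}Y(\dd s)\le C'\e^{-\eta A/2}\e^{\lambda n}y(n),
\]
with $C'$ independent of $A$. Using Lemma \ref{l:young} and letting $A\to\infty$, we find that $\e^{-\lambda t}\br{\Zz_t,f}/y(t)\to\br{\nu_a,f}$ for all $f\in\Cc$ supported in $(a,\infty)$.

So \eqref{e:SN} holds with $\nu_a$ for test functions supported in $(a,\infty)$. Since $\PP_x(\Ss)>0$, uniqueness of limits shows that $\nu_{a'}$ and $\nu_a$ are proportional on $(a,\infty)$ whenever $a'<a$. Suitable multiples of these restrictions thus patch into one measure $\nu$. Letting $a\downarrow0$ along a sequence ends the proof.
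\end{proof}

\section{An explicit example and two counterexamples}\label{s:ex}

We call fissions \emph{uniform} if they are binary with a uniformly distributed ratio. They satisfy (H). For $f\in\mathcal C^1$ with $|f|+|cf'|\le Cx$, one then has $\frac{\dd}{\dd t}\EE\br{\Zz_t,f}=\EE\br{\Zz_t,\mathcal Af}$, where
\[
\mathcal Af(x)=c(x)f'(x)+B(x)\Bigl(\frac2x\int_0^xf(u)\,\dd u-f(x)\Bigr).
\]

\subsection*{A transient process with a profile}

Take uniform fissions, $c(x)=\min(x,1)$ and $B\equiv9/2$. The supermartingale $\e^{-t/2}\Ee_tX_t/X_0$ tilts $X$ into a process killed at rate $2(1-c(x)/x)$, which is positive for $x>1$. Below $1$, the logarithm of the tilted process has unit drift and, at rate $3$, negative exponential jumps of mean $1/3$. It is therefore centered, and its passage times have no exponential moments.

It follows that $L_{1,1}(1/2)<1$, and that $L_{1,1}(q)=\infty$ for $q<1/2$. So $\lambda=1/2$ and $\Zz$ is not $\lambda$-recurrent. By Theorem \ref{t:1}, no exponential rescaling has a non-zero limit. Nevertheless, Theorem \ref{t:3} shows that \eqref{e:SN} holds a.s.\ on $\Ss$.

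\subsection*{The exceptional times cannot be removed}

\begin{proposition}
There is a $\lambda$-recurrent process with $\lambda=1$ and $\PP_1(\Ss)=1$ for which, a.s., \eqref{e:SN} fails along some sequence of times.
\end{proposition}

\begin{proof}
Let $c(x)=x$ and $B=\mathbf 1_{[1,\infty)}$. Let $1=n_0<n_1<n_2<\cdots$ be integers, to be chosen. A splitting cell of mass $x$ produces, for each $k\ge1$, $\lfloor2^{-k-1}x\e^{n_k}\rfloor$ daughters of mass $\e^{-n_k}$, which we call \emph{$k$-dust}. One further daughter carries the remaining mass, which is at least $x/2$. The $k$-dust receives a fraction at least $2^{-k-2}$ of the mass.

The process $X$ is irreducible and aperiodic. Each of its jumps takes it below $1$ with probability at least $1/8$, so it is recurrent and $\PP_1(\Ss)=1$. As $\Ee_t=\e^t$, we get $\lambda=1$ and $L_{1,1}(1)=1$.

The total mass at time $t$ is $\e^t$. Let $Q_k(t)$ be the fraction of it carried by cells whose lineage contains no $j$-dust with $j\ge k$. This fraction is non-increasing in $t$. Its mean is the probability that $X$ has not become such dust by time $t$. Until this happens, the waiting times between jumps of $X$ are bounded by $n_{k-1}$ plus an exponential variable, and each jump produces $k$-dust with probability at least $2^{-k-2}$. Hence $\EE_1Q_k(t)\to0$, at a speed which depends only on $k$ and $n_{k-1}$. We may thus choose the $n_k$ inductively so that $\EE_1Q_k(n_k-1)\le8^{-k}$. Then a.s.\ $Q_k(n_k-1)\le3^{-k}$ for large $k$.

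Let $\zeta$ be the first fission time, and $t_k=\zeta+n_k-1/2$. At time $t_k$, the $k$-dust created at $\zeta$ has mass $\e^{-1/2}$ and carries a fraction at least $2^{-k-2}$ of the total. No descendant of $j$-dust with $j\ge k$ is heavier than this. So, for large $k$, the heavier cells carry a fraction at most $3^{-k}$. If $f$ is supported in $(\e^{-1/2},\infty)$, $g\ge0$ and $g(\e^{-1/2})>0$, then $\br{\Zz_{t_k},f}/\br{\Zz_{t_k},g}\to0$. This is incompatible with \eqref{e:SN}.
\end{proof}

\subsection*{Supercriticality alone is not enough}

\begin{proposition}
There is a process with uniform fissions, $\lambda>0$ and $\PP_1(\Ss)=1$ for which, a.s., \eqref{e:SN} fails for every $\nu$, even after removing any set of times of density zero.
\end{proposition}

\begin{proof}
Let $b\colon(0,\infty)\to[0,2]$ be continuous, zero exactly on $[1,2]$, and equal to $2$ outside $[1/2,3]$. We use growth rates with $1\le c(x)/x\le3$ and $c(x)=x$ on $[1/2,3]$, and we always take $B(x)=b(x)c(x)/x$. Outside $[1/2,3]$, $\log X$ is then a time-changed centered L\'evy process. Hence $X$ is recurrent and $\Ss$ occurs a.s.

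Set $\gamma_0=1$, $\gamma_k=3-1/k$ for $k\ge1$, and $c_0(x)=x$. We obtain $c_k$ by raising $c_{k-1}(x)/x$ continuously from $1$ to at most $\gamma_k$ on a new compact interval $I_k$. This interval lies in $(0,1/2)$ if $k$ is odd, and in $(3,\infty)$ if $k$ is even. We take $c_k(x)/x=\gamma_k$ on a subinterval which is long on the logarithmic scale.

The probability that a centered L\'evy process stays in a long interval decays at an arbitrarily small exponential rate. By the many-to-one formula and Lemma \ref{l:basic}(i), we can therefore ensure that the Malthus exponent $\lambda_k$ of the $k$-th model lies in $(\gamma_{k-1},\gamma_k]$, wherever $I_k$ is placed. This model satisfies \eqref{e:BW}, so Theorem \ref{t:1} applies to it. Denote its profile by $\nu^k$.

Choose $f\ge0$ of class $\mathcal C^1$ with $f=0$ on $(0,1]$, $f(x)=x$ on $[2,\infty)$ and $\int_1^2f=2$. Then $\mathcal Af=cf'$, and likewise $\mathcal A\tilde f=c\tilde f'$ for $\tilde f(x)=x-f(x)$. Let $\chi$ be continuous, with $\mathbf 1_{[1,2]}\le\chi\le\mathbf 1_{[1/2,3]}$.

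If $k$ is odd, then $c_kf'-\lambda_kf\le0$ outside $[1,2]$. Therefore
\[
\limsup_{t\to\infty}\frac{\dd}{\dd t}\bigl(\e^{-\lambda_kt}\EE_1\br{\Zz_t,f}\bigr)\le\br{\nu^k,(xf'-\lambda_kf)\chi}.
\]
The function being differentiated is bounded below, so the right-hand side is nonnegative. If $k$ is even, the same argument applies to $\tilde f$, whose negative part has compact support. It gives
\[
\br{\nu^k,(xf'-\lambda_kf)\chi}\le(1-\lambda_k)\br{\nu^k,x\chi}.
\]
Put $\psi=(xf'-3f)\chi$ and $r_k=\br{\nu^k,\psi}/\br{\nu^k,x\chi}$. Since $\lambda_k\to3$, we have $\liminf r_k\ge0$ along odd $k$, and $\limsup r_k\le-2$ along even $k$.

Let $R_t=\br{\Zz_t,\psi}/\br{\Zz_t,x\chi}$. By Theorem \ref{t:1}, there is $T_k\ge k$ such that, in the $k$-th model, $|R_t-r_k|\le1/k$ for all $t\ge T_k$ with probability at least $1-2^{-k}$. We place all the later intervals outside $[\e^{-3kT_k}/2,\ \e^{3kT_k}]$. This does not affect the law of $(R_t)_{t\le kT_k}$: by that time, larger masses have not been reached, and smaller ones cannot grow back to $1/2$.

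Finally let $c=\lim c_k$, which is continuous. The resulting process has $\lambda>0$ because $\Ss$ occurs a.s. By Borel--Cantelli, a.s.\ $|R_t-r_k|\le1/k$ on $[T_k,kT_k]$ for all large $k$. Thus $R_t\ge-1/2$ on one set of times of upper density one, and $R_t\le-3/2$ on another.
\end{proof}

The last process shows that recurrence cannot be omitted from Theorem \ref{t:2}, and that the alternative in Theorem \ref{t:3} cannot be dropped.

\begin{thebibliography}{99}\small
\bibitem{Aa} J. Aaronson, Rational weak mixing in infinite measure spaces, \emph{Ergodic Theory Dynam. Systems} 33 (2013).
\bibitem{AH} S. Asmussen and H. Hering, Strong limit theorems for general supercritical branching processes with applications to branching diffusions, \emph{Z. Wahrsch. Verw. Gebiete} 36 (1976).
\bibitem{BBC} V. Bansaye, T. Berah and B. Cloez, Strong law of large numbers and $L\log L$ condition for supercritical branching processes, arXiv:2503.03324.
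\bibitem{Be19} J. Bertoin, On a Feynman--Kac approach to growth-fragmentation semigroups and their asymptotic behaviors, \emph{J. Funct. Anal.} 277 (2019); arXiv:1804.04905.
\bibitem{BW18} J. Bertoin and A. R. Watson, A probabilistic approach to spectral analysis of growth-fragmentation equations, \emph{J. Funct. Anal.} 274 (2018); arXiv:1701.05061.
\bibitem{BW20} J. Bertoin and A. R. Watson, The strong Malthusian behavior of growth-fragmentation processes, \emph{Ann. H. Lebesgue} 3 (2020). Section numbers refer to the January 2019 version of arXiv:1901.07251.
\bibitem{Ch} K. L. Chung, \emph{Markov Chains with Stationary Transition Probabilities}, 2nd ed., Springer, 1967.
\bibitem{CE} K. L. Chung and P. Erd\H{o}s, Probability limit theorems assuming only the first moment I, \emph{Mem. Amer. Math. Soc.} 6 (1951).
\bibitem{EHK} J. Engl\"ander, S. C. Harris and A. E. Kyprianou, Strong law of large numbers for branching diffusions, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 46 (2010).
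\bibitem{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.
\bibitem{GL} A. Garsia and J. Lamperti, A discrete renewal theorem with infinite mean, \emph{Comment. Math. Helv.} 37 (1962/63).
\bibitem{HW} E. Horton and A. R. Watson, Strong laws of large numbers for a growth-fragmentation process with bounded cell sizes, arXiv:2012.03273.
\bibitem{Ja} P. Jagers, General branching processes as Markov fields, \emph{Stochastic Process. Appl.} 32 (1989).
\bibitem{JS} M. Jonckheere and S. Saglietti, On laws of large numbers in $L^2$ for supercritical branching Markov processes beyond $\lambda$-positivity, arXiv:1711.05674.
\bibitem{Ke} H. Kesten, A ratio limit theorem for (sub) Markov chains on $\{1,2,\dots\}$ with bounded jumps, \emph{Adv. Appl. Probab.} 27 (1995).
\bibitem{LS} O. Louidor and S. Saglietti, A strong law of large numbers for super-critical branching Brownian motion with absorption, arXiv:1708.08440.
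\bibitem{Ne} O. Nerman, On the convergence of supercritical general (C-M-J) branching processes, \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981).
\bibitem{Pe} V. V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.
\bibitem{St} C. Stone, Ratio limit theorems for random walks on groups, \emph{Trans. Amer. Math. Soc.} 125 (1966).
\end{thebibliography}

\end{document}
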